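\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\VV{\mathbb V}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\sll{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\spp{\mathfrak{sp}}
\def\CC{\mathcal C}
\def\BB{\mathcal B}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\FF{\mathfrak F}
\def\ep{\varepsilon}
\def\kk{\mathbf k}
\def\ba{\mathbf a}
\def\one{\mathbf 1}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\cdet{\operatorname{cdet}}
\def\diag{\operatorname{diag}}
\def\End{\operatorname{End}}
\def\Res{\operatorname{Res}}
\def\no#1{\mathopen{:}#1\mathclose{:}}

\title{Bispectral Duality for Bethe Algebras of Orthogonal and Symplectic Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

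\begin{document}

\begin{abstract}
We prove that the Bethe algebra of the XXX spin chain for $\so_N$ with $k$ spinor sites, or for $\spp_N$ with $k$ oscillator sites, coincides with the Bethe algebra of a boundary trigonometric $\gl_k$ Gaudin model with $\lfloor N/2\rfloor$ sites. The equality holds for all evaluation parameters and all twists with distinct eigenvalues. It follows from an identity of Capelli type, which expresses the generating difference operator of the chain through the generating differential operator of the Gaudin model. We also prove the XXZ version for $\so_N$, where the dual model is an open $\gl_k$ chain. This extends the $(\gl_k,\gl_n)$-duality of Bethe algebras to the remaining classical types.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.} Let $V=\C^N$ carry a nondegenerate bilinear form, which is either symmetric ($\ep=1$, $N\ge5$) or skew-symmetric ($\ep=-1$, $N\ge4$). Let $\g$ be the corresponding Lie algebra $\so_N$ or $\spp_N$, and put $n=\lfloor N/2\rfloor$. Let $\CC$ be the Clifford algebra ($\ep=1$) or the Weyl algebra ($\ep=-1$) of $\C^k\otimes V$. For $N=2n$, it is the algebra of differential operators on polynomials in $kn$ anticommuting or commuting variables.

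The algebra $\CC$ contains $k$ commuting copies of $\g$, each acting in the spinor or the oscillator representation. This defines an XXX spin chain with $k$ sites. It depends on evaluation parameters $z_1,\dots,z_k$ and on a twist $C$ with eigenvalues $\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}$, together with $1$ if $N$ is odd. We assume that these $N$ eigenvalues are distinct. The transfer matrices of all finite-dimensional modules over the Yangian $Y(\g)$ generate the Bethe algebra $\BB^{XXX}\subset\CC$.

The traceless symmetric ($\ep=1$) or skew-symmetric ($\ep=-1$) tensors of degree $m$ give a polynomial transfer matrix $B_m(u)$, see \eqref{Bm}. Put
\begin{equation}\label{S}
S=\sum_{m\ge0}\ep^m\,t^m\,B_m(\theta+m/2),\qquad \theta=t\partial_t .
\end{equation}
Since $\theta t=t(\theta+1)$, one can read $S$ as a difference operator in $\theta$ or as a differential operator in $t$. The Mellin transform relates the two readings.

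\medskip
{\bf 1.2.} The algebra $\CC$ also contains $n$ commuting copies of $\gl_k$, and a copy of $\so_k$ if $N$ is odd. We place them at the points $\alpha_1,\dots,\alpha_n$ and $1$, and consider $\gl_k$-valued functions with the symmetry $f(1/x)=-f(x)^{\mathsf T}$. The Feigin--Frenkel center then produces the Bethe algebra $\BB^G\subset\CC$ of a trigonometric Gaudin model with boundary. Here $z_1,\dots,z_k$ are the Cartan parameters. The algebra $\BB^G$ is generated by the coefficients of a differential operator $D=\theta^k+\cdots$, see Section \ref{s31}.

\medskip
{\bf 1.3.} Let $P(t)=\det(1-tC)$. Our first main result, Theorem \ref{main1}, is
\[
S=P^{-\ep/2}\,(D-tDt)\,P^{-\ep/2},\qquad \BB^{XXX}=\BB^G .
\]
In particular, every eigenvalue of the chain is encoded by a self-adjoint Fuchsian operator of order $k$. For $\g=\so_N$, this applies to every finite-dimensional irreducible $Y(\g)$-module, see Section \ref{s43}.

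\medskip
{\bf 1.4.} For $\g=\so_N$, the duality has a $q$-deformation. Let $B^q_m(u)$ be the transfer matrices of the closed $U_q(\widehat\g)$ chain with $k$ spinor sites. On the same space there is an open $\gl_k$ chain with $n$ sites, with double-row transfer matrices $A_0(t),\dots,A_k(t)$. Our second main result, Theorem \ref{main2}, is
\[
\sum_{m\ge0}(q^{k/2}t)^m B^q_m(u)=(1-q^kt^2)\sum_{r=0}^k(-u)^rA_r(t).
\]
The twist of each chain gives the evaluation parameters of the other one.

\medskip
{\bf 1.5.} In type A, the $(\gl_k,\gl_n)$-duality was found for quadratic Hamiltonians by Tarasov and Varchenko \cite{TV}. For the rational Gaudin model, it was extended to Bethe algebras in \cite{MTV1,TU}. The role of the Mellin transform in the duality between the XXX and trigonometric Gaudin models was discovered in \cite{MTV2}. Uvarov \cite{U} constructed the analogous transform for anticommuting variables, matched the eigenvalues of the quadratic Hamiltonians, and formulated the expectation that the Bethe algebras coincide. That paper is our starting point. For commuting variables, the equality of the type A Bethe algebras has since been proved by Feigin, Rybnikov and Uvarov \cite{FRU}. A duality of type A XXZ chains was obtained by Bazhanov and Sergeev \cite{BS}.

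Less is known in the other types. Vicedo and Young \cite{VY2} found a duality between classical rational Gaudin models, one for $\spp_{2n}$ and a cyclotomic one for $\gl_k$. The closest work to ours is that of Bodish and Kalmykov \cite{BK}. They showed that the KZ and dynamical operators for $\so_{2n}$ are exchanged with their analogs for the symmetric pair $O_k\subset GL_k$. Thus the pairing of these two structures is due to them. To our knowledge, the duality of the higher Hamiltonians has not been established for XXX or XXZ chains outside type A.

The use of a normally ordered determinant goes back to \cite{MTV1}. In Section \ref{s5}, we use the $L$-operator of \cite{BS} and the idea, from the same paper, of summing a lattice in two orders. The boundary matrix for odd $N$ is due to Kuniba and Pasquier \cite{KP}. The new ingredient there is a factorization of the orthogonal $R$-matrix in which every spin is visited twice (Proposition \ref{fact}). We do not treat $\spp_N$ chains with finite-dimensional sites, or XXZ chains for $\spp_N$.

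\medskip
{\bf 1.6. Summary of the results.}
\begin{enumerate}
\item In types B, C and D, we prove the equality of the XXX and boundary Gaudin Bethe algebras, with an explicit relation between their generators (Theorem \ref{main1}).
\item We locate the quadratic Hamiltonians in this algebra and attach a self-adjoint Fuchsian operator to every eigenvector (Proposition \ref{quad} and Corollary \ref{fuchs}).
\item In types B and D, we prove the duality between the closed XXZ chain and an open $\gl_k$ chain (Theorem \ref{main2}).
\end{enumerate}

{\bf 1.7. Plan of the paper.} Sections \ref{s2} and \ref{s3} express $S$ and $D$ through the same determinant. Section \ref{s4} derives the duality and its consequences. Section \ref{s5} treats the XXZ chains. It relies on local identities for $q$-oscillators, which are checked in Appendix \ref{app}.

\section{XXX spin chains of types B, C and D}\label{s2}

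\subsection{Clifford and Weyl algebras}
Let $I=\{1,\dots,n,0,-n,\dots,-1\}$, ordered as written, with $0$ omitted if $N$ is even. Put $s_i=1$ for $i\ge0$ and $s_i=\ep$ for $i<0$. Choose a basis $v_i$, $i\in I$, of $V$ with $(v_i,v_j)=s_j\delta_{i,-j}$. Then $\g$ is spanned by the matrices $E_{ij}-s_is_jE_{-j,-i}$.

The algebra $\CC$ has generators $\xi_{ai}$, $\partial_{ai}$, where $a=1,\dots,k$ and $i\in I$, and relations
\begin{equation}\label{rel}
\partial_{ai}\xi_{bj}+\ep\,\xi_{bj}\partial_{ai}=\delta_{ab}\delta_{ij},\qquad \xi_{a,-i}=s_i\partial_{ai}.
\end{equation}
Two generators $x,y$ with different first indices satisfy $xy=-\ep yx$. Define
\[
F^{(a)}_{ij}=\xi_{ai}\partial_{aj}-\tfrac\ep2\delta_{ij},\qquad
e^{(i)}_{ab}=\xi_{ai}\partial_{bi}-\tfrac\ep2\delta_{ab}.
\]
By \eqref{rel},
\begin{equation}\label{sym}
F^{(a)}_{-j,-i}=-s_is_jF^{(a)}_{ij},\qquad e^{(-i)}_{ab}=-e^{(i)}_{ba}.
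\end{equation}
The maps $E_{ij}-s_is_jE_{-j,-i}\mapsto F^{(a)}_{ij}$ are $k$ commuting homomorphisms $\g\to\CC$. The maps $E_{ab}\mapsto e^{(i)}_{ab}$, $i=1,\dots,n$, are commuting homomorphisms $\gl_k\to\CC$. For odd $N$, they commute with the homomorphism $\so_k\to\CC$, $E_{ab}-E_{ba}\mapsto e^{(0)}_{ab}$.

Put $\alpha_{-i}=\alpha_i^{-1}$, $\alpha_0=1$ and $Cv_i=\alpha_i^{-1}v_i$. When $C$ acts on spinors, we fix a lift to the spin group. Write $\one_{a>b}$ for $1$ if $a>b$ and $0$ otherwise. We will use
\[
P=\prod_{i\in I}(1-t/\alpha_i),\qquad g_i=\frac t{\alpha_i-t},\qquad
\Gamma_{ab}=\sum_{i\in I}(g_i+\one_{a>b})\,\xi_{ai}\partial_{bi}.
\]
Note that $tg_i'=g_i(g_i+1)$ and $tP'/P=-\sum_ig_i$.

\subsection{Transfer matrices}
Let $T(u)=\sum E_{ij}\otimes t_{ij}(u)$ be the generator matrix of the extended Yangian of $\g$, with the $R$-matrix of \cite{AMR}. This algebra is the tensor product of $Y(\g)$ and its center. The assignment
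\[
t_{ij}(u)\mapsto\delta_{ij}+\frac{F^{(a)}_{ij}}{u-\ep z_a}
\]
is a homomorphism to $\CC$ which sends the center to scalars \cite{AMR,IKK}. The ordered product of these $k$ matrices defines a homomorphism $Y(\g)\to\CC$. It gives the action on the tensor product of $k$ spinor or oscillator modules.

For a finite-dimensional $Y(\g)$-module $M$, let $\mathbf t_M(u)\in Y(\g)[[u^{-1}]]$ be the trace over $M$ of $C$ times the universal $R$-matrix. The coefficients of these series commute and generate the Bethe subalgebra of $Y(\g)$, see \cite{IR}. We denote its image in $\CC$ by $\BB^{XXX}$. The map $M\mapsto\mathbf t_M$ is a homomorphism from the Grothendieck ring, compatible with shifts of $u$. The constant term of $\mathbf t_M$ is $\tr_MC$.

Let $\FF_m\subset V^{\otimes m}$ be the space of symmetric ($\ep=1$) or skew-symmetric ($\ep=-1$) tensors, and let $W_m\subset\FF_m$ be its traceless part. For $\ep=1$, the space $W_m$ carries the Kirillov--Reshetikhin module of highest weight $m\omega_1$. For $\ep=-1$ and $m\le n$, it carries the $m$-th fundamental module. These modules are obtained by fusion. Up to a central factor and an affine change of $u$, the series $\mathbf t_{W_m}$ equals
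\begin{equation}\label{fusion}
\tr_{W_m}C^{\otimes m}\,T_1(u_1)\cdots T_m(u_m),\qquad u_r=u+\ep(m+1-2r)/2 .
\end{equation}

Let $\Omega_a=\sum_{i,j}E_{ij}\otimes F^{(a)}_{ij}$. By \eqref{sym}, it lies in $\g\otimes\CC$, so its first factor acts on any $\g$-module. Write $\Omega_{a,r}$ for its action on the $r$-th factor of $V^{\otimes m}$.

\begin{lem}\label{fuse}
On $W_m$ we have
\[
(u_1+\Omega_{a,1})\cdots(u_m+\Omega_{a,m})=(u+\Omega_a)\prod_{r=1}^{m-1}\bigl(u+\ep(r-m/2)\bigr).
\]
\end{lem}

\begin{proof}
Omit the index $a$. Put $X_r=\Omega_r+\ep/2$ and $w=u-\ep m/2$. For a tensor $y=\sum y^{jl}v_j\otimes v_l$, relations \eqref{rel} give
\[
X_1X_2\,y=\sum y^{jl}\,v_i\otimes v_j\;\xi_i\partial_l-\ep\sum v_i\otimes v_{i'}\;\xi_i\xi_{i'}\sum y^{jl}\partial_j\partial_l .
\]
Let $y\in W_2$. Then the first term is $\ep X_1y$. The second one vanishes, since $y^{jl}=\ep y^{lj}$ and $\partial_j\partial_l+\ep\partial_l\partial_j=(v_j,v_l)$. Hence $X_1X_r=\ep X_1$ on $W_m$ for $r>1$, and therefore
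\[
(w+\ep(m-1)+X_1)(w+X_2+\dots+X_m)=(w+\ep(m-1))(w+X_1+\dots+X_m)
\]
on $W_m$. Since $W_m\subset V\otimes W_{m-1}$, the lemma follows by induction on $m$ with $w$ fixed.
\end{proof}

Thus the image in $\CC$ of \eqref{fusion}, taken at $\ep u$, is a scalar multiple of
\begin{equation}\label{Bm}
B_m(u)=\tr_{W_m}C\,(u-z_1+\ep\Omega_1)\cdots(u-z_k+\ep\Omega_k).
\end{equation}
For $\ep=-1$, we follow \cite{KOSY} and put $B_{n+1}=0$, $B_m=-B_{N+2-m}$ for $n+2\le m\le N+2$, and $B_m=0$ for $m>N+2$.

Let $\tilde B_m(u)$ be the trace \eqref{Bm} taken over $\FF_m$, and let $\tilde S$ be the series \eqref{S} formed from the $\tilde B_m$. The decomposition of $\FF_m$ under $\g$ gives $B_m=\tilde B_m-\tilde B_{m-2}$ for all $m$, where $\tilde B_{-1}=\tilde B_{-2}=0$. Since $\theta t=t(\theta+1)$, this means that
\begin{equation}\label{SS}
S=\tilde S-t\tilde St .
\end{equation}

\subsection{Generators of the Bethe algebra}

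\begin{prop}\label{gen}
The coefficients of the polynomials $B_m(u)$ generate $\BB^{XXX}$.
\end{prop}

\begin{proof}
The Grothendieck ring is generated by shifts of the fundamental modules. For $\ep=-1$, these are $W_1,\dots,W_n$, and we are done.

Let $\ep=1$. We use the following identities of $q$-characters, see \cite[Section 9]{KNS} and \cite[Proposition 2.3]{TK}. They hold in the Grothendieck ring of the quantum affine algebra by \cite{FR}, and in that of the Yangian by \cite{GTL}. There are classes $\mathcal T^a$, $a\ge0$, which are polynomials in shifts of the classes of the $W_m$, with two properties. First, if the $a$-th fundamental module is not a spinor module, then its class is $\mathcal T^a$. Second, the classes $\mathcal T_0$ or $\mathcal T_\pm$ of the spinor modules satisfy
\begin{align*}
N=2n+1:\quad&\mathcal T^{n-1}+\mathcal T^n=\mathcal T_0(u+\tfrac14)\,\mathcal T_0(u-\tfrac14),\\
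N=2n:\quad&\mathcal T^{n-1}=\mathcal T_+\mathcal T_-,\qquad
\mathcal T^{n-2}+\mathcal T^n=\sum_{\pm}\mathcal T_\pm(u+\tfrac12)\,\mathcal T_\pm(u-\tfrac12).
\end{align*}
For the quantum affine algebra, $u+c$ should be read as $q^{2c}u$.

It remains to solve these equations for the spinor transfer matrices. Their constant terms are the values $\chi_0$ or $\chi_\pm$ of the spinor characters at $C$. At order $u^{-r}$, the equations are linear in the $r$-th coefficients, and their other terms are polynomials in the earlier coefficients. The determinant of the linear system is
\[
2\chi_0=2\prod_{i=1}^n\bigl(\alpha_i^{1/2}+\alpha_i^{-1/2}\bigr)\qquad\text{or}\qquad
2(\chi_-^2-\chi_+^2)=\pm2\prod_{i=1}^n\bigl(\alpha_i-\alpha_i^{-1}\bigr).
\]
It is nonzero because $\alpha_i\ne\alpha_{-i}$. Induction on $r$ completes the proof.
\end{proof}

\subsection{A determinant formula}
Call a word in the letters $\xi_{ai},\partial_{ai}$, $i\in I$, \emph{simple} if no first index occurs twice among its letters $\xi$ or twice among its letters $\partial$. For such a word $w$, let $\no w\in\CC$ be obtained by moving all letters $\xi$ to the left, with a factor $-\ep$ for each transposition. This is an operation on words, and the second relation in \eqref{rel} is not used inside the colons. We have $\no w=w$ if no $\partial_{aj}$ precedes a $\xi_{ai}$ with the same $a$. Inside the colons, $\theta$ is placed to the right of all functions of $t$.

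\begin{prop}\label{wick}
We have $\tilde S=P^{-\ep}\,\no{\det\bigl((\theta-z_a)\delta_{ab}+\Gamma_{ab}\bigr)_{a,b=1}^k}$.
\end{prop}

\begin{proof}
Realize $\FF=\bigoplus_m\FF_m$ as polynomials in variables $x_i$, $i\in I$, with $x_ix_j=\ep x_jx_i$. Let $y_j$ be the derivations, $y_jx_i-\ep x_iy_j=\delta_{ij}$. Then $E_{ij}$ acts as $x_iy_j$. These operators commute with $\CC$. Put
\[
\langle A\rangle=P^{\ep}\sum_{m\ge0}(\ep t)^m\tr_{\FF_m}(CA).
\]
Then $\langle1\rangle=1$, $\langle x_iy_j\rangle=\ep\delta_{ij}g_i$ and $\langle y_jx_i\rangle=\delta_{ij}(g_i+1)$. Wick's theorem for this trace reads
\begin{equation}\label{W}
\langle x_{i_1}y_{j_1}\cdots x_{i_r}y_{j_r}\rangle
=\ep^r\sum_{\pi\in S_r}\ep^{\ell(\pi)}\prod_{b=1}^r\delta_{i_{\pi(b)},j_b}\,(g_{j_b}+\one_{\pi(b)>b}),
\end{equation}
where $\ell(\pi)$ is the length of $\pi$. Let $X_a=\sum_{i,j}x_iy_j\,\xi_{ai}\partial_{aj}$. For every $\pi$,
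\[
\xi_{1i_1}\partial_{1j_1}\cdots\xi_{ri_r}\partial_{rj_r}
=(-\ep)^{\ell(\pi)}\,\no{\prod_b\xi_{\pi(b),i_{\pi(b)}}\partial_{bj_b}} .
\]
Hence $\langle\ep^rX_1\cdots X_r\rangle=\no{\det(\Gamma_{ab})_{a,b=1}^r}$. The same holds for any increasing sequence of sites. Summing over the subsets of sites, we get
\[
\bigl\langle(w-z_1+\ep X_1)\cdots(w-z_k+\ep X_k)\bigr\rangle=\no{\det\bigl((w-z_a)\delta_{ab}+\Gamma_{ab}\bigr)} .
\]
On $\FF_m$ we have $\ep X_a=m/2+\ep\Omega_a$. So the left-hand side is $P^\ep\sum_m(\ep t)^m\tilde B_m(w+m/2)$. Now put the powers of $w$ on the right and replace $w$ by $\theta$.
\end{proof}

\section{Boundary trigonometric Gaudin model}\label{s3}

\subsection{The Bethe algebra}\label{s31}
We use the construction of \cite{FFR} in its cyclotomic form \cite{VY1}. A Borel condition at the origin makes the model trigonometric, cf.\ \cite{IKR}.

Let $\VV$ be the vacuum module, with vacuum vector $|0\rangle$, for the relations
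\[
[X[r],Y[s]]=[X,Y][r+s]-kr\,\delta_{r,-s}\tr(XY),\qquad X,Y\in\gl_k .
\]
It is the tensor product of the vacuum module of $\widehat{\sll}_k$ at the critical level and a Fock module $\VV_H$ of a Heisenberg algebra. Let $\mathfrak z$ be the Feigin--Frenkel center of the first factor. Let $\nabla$ be the translation operator, so that $\nabla|0\rangle=0$ and $[\nabla,X[r]]=-rX[r-1]$.

Let $t\ne0,\pm1,\alpha_i$. Denote by $\mathfrak a_t$ the Lie algebra of $\gl_k$-valued rational functions $f(x)$ on $\mathbb P^1$, regular outside $t^{\pm1}$, such that
\[
f(1/x)=-f(x)^{\mathsf T},\qquad f(0)\text{ is upper triangular}.
\]
The formula
\[
\rho(f)=\frac12\sum_{i\in I}\sum_{a,b}f_{ab}(\alpha_i)\,e^{(i)}_{ab}+\sum_a(z_a-a+1)f_{aa}(0)
\]
defines a Lie algebra homomorphism $\mathfrak a_t\to\CC$. Indeed, by \eqref{sym} the terms with indices $i$ and $-i$ add up to the action of $f(\alpha_i)\in\gl_k$, and the term with index $0$ is the action of $f(1)\in\so_k$.

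The algebra $\mathfrak a_t$ acts on $\VV$ by expansion at $x=t$, with $X(x-t)^r\mapsto X[r]$. There is no central term, since the residues of $\tr(f_1\,df_2)$ at $t$ and $1/t$ are equal and have sum zero. The principal part at $t$ and the symmetry determine $f$ up to a constant skew-symmetric matrix. This matrix is uniquely fixed by the condition at $0$. Hence $\gl_k((x-t))=\gl_k[[x-t]]\oplus\mathfrak a_t$, and $\VV$ is a free $U(\mathfrak a_t)$-module generated by $|0\rangle$. Define $\Phi_t\colon\VV\to\CC$ by
\[
\Phi_t(|0\rangle)=1,\qquad\Phi_t(fv)=\rho(f)\,\Phi_t(v),\quad f\in\mathfrak a_t .
\]
The \emph{Bethe algebra $\BB^G$ of the boundary Gaudin model} is generated by the subspaces $\Phi_t(\mathfrak z)$ for all $t$ and by the elements $h_i=\sum_ae^{(i)}_{aa}$, $i=1,\dots,n$.

The function $\Phi_t(v)$ is rational in $t$, and
\begin{equation}\label{transl}
\Phi_t(\nabla v)=\partial_t\Phi_t(v).
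\end{equation}
To see this, note that $\VV\otimes\C(t)$ is spanned over $\C(t)$ by vectors $f_1\cdots f_r|0\rangle$, where the $f_j\in\mathfrak a_t$ depend rationally on $t$. The commutator of $\partial_t+\nabla$ with the action of $f$ is the action of $\partial f/\partial t\in\mathfrak a_t$, and $\rho$ commutes with $\partial_t$. So $\Phi_t$ intertwines $\partial_t+\nabla$ with $\partial_t$.

Let $\tau$ act on $\VV[\tau]$ by $\tau(v\tau^j)=(\nabla v)\tau^j+v\tau^{j+1}$, and put $\Phi(v\tau^j)=\Phi_t(v)\partial_t^j$. By \eqref{transl}, $\Phi(\tau y)=\partial_t\circ\Phi(y)$. With $\cdet$ the column determinant, define
\[
D=t^k\,\Phi\bigl(\cdet(\delta_{ab}\tau+E_{ab}[-1])\,|0\rangle\bigr).
\]

\begin{lem}\label{genG}
The values of the coefficients of $D$ generate $\BB^G$.
\end{lem}

\begin{proof}
Write $E_{ab}=E^\circ_{ab}+\delta_{ab}\mathrm{Id}/k$ and $\cdet(\tau+E^\circ[-1])=\sum_jZ_j\tau^{k-j}$, so that $Z_0=1$ and $Z_1=0$. By \cite{CT,CM}, the vectors $\nabla^rZ_j|0\rangle$ with $j\ge2$, $r\ge0$ generate $\mathfrak z$. Elements of $\mathfrak z$ act on $\VV\cong U(\mathfrak a_t)$ by module endomorphisms, that is, by right multiplications. So $\Phi_t$ is multiplicative on the commutative algebra $\mathfrak z$. By \eqref{transl}, the $h_i$ and the values of the $\Phi_t(Z_j|0\rangle)$ generate $\BB^G$.

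The algebra $\mathfrak a_t$ is the direct sum of its traceless and scalar parts. Hence $\Phi_t(v\otimes v')=\Phi_t(v)\Phi_t(v')$ for $v\in\mathfrak z$, $v'\in\VV_H$, and $\Phi_t(v')$ is a polynomial in the $h_i$. Moreover,
\[
\cdet(\tau+E[-1])=\sum_jZ_j\,(\tau+\mathrm{Id}[-1]/k)^{k-j}.
\]
So the coefficients of $t^{-k}D$ and the $\Phi_t(Z_j|0\rangle)$ are related by a unitriangular matrix over $\C(t)[h_1,\dots,h_n]$. Finally, the coefficient of $\partial_t^{k-1}$ in $t^{-k}D$ has residue $-h_i$ at $\alpha_i$.
\end{proof}

\subsection{A Capelli identity}

\begin{prop}\label{cap}
We have $D=P^{-\ep/2}\,\no{\det\bigl((\theta-z_a)\delta_{ab}+\Gamma_{ab}\bigr)}\,P^{\ep/2}$.
\end{prop}

\begin{proof}
Let $\eta_1,\dots,\eta_k$ be anticommuting variables that commute with everything else. Put $\mathcal N_b=\sum_{a>b}\eta_a\,\partial/\partial\eta_a$. We show that both sides arise from the same recursion.

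\emph{Step 1. The normally ordered determinant.} Let
\[
\psi_b=\eta_b(\theta-z_b)+\sum_a\eta_a\Gamma_{ab},\qquad\Psi_b=\no{\psi_b\cdots\psi_1},\qquad\Psi_0=1 .
\]
Then $\Psi_k$ is $\eta_k\cdots\eta_1$ times the normally ordered determinant. Each letter $\xi_{ai}$ comes with $\eta_a$, so all words in $\psi_b\Psi_{b-1}$ are simple. To put this product in normal order, we contract $\psi_b$ with one factor $\psi_c$, $c<b$. There are two contractions. Moving $\theta$ past $\Gamma_{ac}$ gives
\[
\sum_a\eta_b\eta_a\sum_ig_i(g_i+1)\,\xi_{ai}\partial_{ci}.
\]
Moving $\partial_{bi}$ in $\Gamma_{ab}$ past $\xi_{bi}$ in $\Gamma_{bc}$ gives
\[
\sum_a\eta_a\eta_b\sum_i(g_i+\one_{a>b})(g_i+1)\,\xi_{ai}\partial_{ci}.
\]
Their sum is $-\eta_b\sum_{a>b}\eta_a\Gamma_{ac}=-\eta_b\mathcal N_b\psi_c$. The $\psi_c$ anticommute inside the colons, and $\mathcal N_b$ is an even derivation. Summing over $c$, we obtain
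\begin{equation}\label{rec}
\Psi_b=(\psi_b+\eta_b\mathcal N_b)\,\Psi_{b-1}.
\end{equation}

\emph{Step 2. Two identities in $\VV$.} Let $\omega_b=\eta_b\tau+\sum_a\eta_aE_{ab}[-1]$ and $y_b=\omega_b\cdots\omega_1|0\rangle$. The commutation relations give $\omega_b\omega_c=-\omega_c\omega_b$. Hence $t^k\Phi(y_k)=\eta_k\cdots\eta_1D$.

Fix $b$ and put $Q_r=\sum_a\eta_aE_{ba}[r]$ for $r\ge0$. If $c\ne b$, the commutator $[E_{ba}[r],E_{dc}[-1]]$, including its central term, vanishes unless $a=d$. Since $\eta_a^2=0$, we get $Q_r\omega_c+\omega_cQ_r=-r\eta_cQ_{r-1}$. As $Q_r|0\rangle=0$, it follows that
\begin{equation}\label{mirror}
Q_r\,y_{b-1}=0,\qquad r\ge0 .
\end{equation}
Next, $[E_{ad}[0],\omega_c]=\eta_d\,\partial\omega_c/\partial\eta_a$ for $a\ne c$. So for $a\ge b$, the operator $E_{ad}[0]$ acts on $y_{b-1}$ as $\eta_d\,\partial/\partial\eta_a$. Therefore
\begin{equation}\label{zero}
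-\sum_{a>b}\eta_a\,(E_{ab}-E_{ba})[0]\,y_{b-1}=\eta_b\mathcal N_b\,y_{b-1}.
\end{equation}

\emph{Step 3. The recursion for $D$.} Let $\phi_{ab}(x)=t/(x-t)+\one_{a>b}$ and
\[
f^{ab}(x)=\phi_{ab}(x)E_{ab}-\phi_{ab}(1/x)E_{ba}.
\]
The value $f^{ab}(0)$ is $-E_{ab}$ for $a\le b$ and $-E_{ba}$ for $a>b$. Thus $f^{ab}\in\mathfrak a_t$, and by \eqref{sym},
\[
\rho(f^{ab})=\Gamma_{ab}-\delta_{ab}\Bigl(\frac\ep2\sum_ig_i+z_b-b+1\Bigr).
\]
Write $tx/(1-tx)=\sum_{r\ge0}c_r(x-t)^r$. As operators on $\VV$,
\[
tE_{ab}[-1]=f^{ab}-\one_{a>b}(E_{ab}-E_{ba})[0]+\sum_{r\ge0}c_rE_{ba}[r].
\]
Substitute this in $ty_b=t\omega_by_{b-1}$, use \eqref{mirror} and \eqref{zero}, and apply $\Phi$. Since $t^{b-1}\theta=(\theta-b+1)t^{b-1}$, the elements $Y_b=t^b\Phi(y_b)$ satisfy
\[
Y_b=\Bigl(\psi_b-\frac\ep2\,\eta_b\sum_ig_i+\eta_b\mathcal N_b\Bigr)Y_{b-1}
=P^{-\ep/2}(\psi_b+\eta_b\mathcal N_b)P^{\ep/2}\,Y_{b-1}.
\]
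Comparing with \eqref{rec}, we get $Y_k=P^{-\ep/2}\Psi_kP^{\ep/2}$.
\end{proof}

\section{Duality for the XXX and boundary Gaudin models}\label{s4}

\subsection{Duality of Bethe algebras}

\begin{thm}\label{main1}
Let $z_1,\dots,z_k$ be arbitrary complex numbers, and let $\alpha_i$, $i\in I$, be distinct. Then the coefficients of $S$ are the expansions at $t=0$ of rational functions, and
\begin{equation}\label{dual}
S=P^{-\ep/2}\,(D-tDt)\,P^{-\ep/2}.
\end{equation}
Moreover, $\BB^{XXX}=\BB^G$ as subalgebras of $\CC$.
\end{thm}

\begin{proof}
Propositions \ref{wick} and \ref{cap} give
\begin{equation}\label{dual0}
\tilde S=P^{-\ep/2}DP^{-\ep/2}.
\end{equation}
Together with \eqref{SS}, this proves \eqref{dual}. The coefficients of the $B_m$ and those of the $\tilde B_m$ span the same subspace of $\CC$. Since $P^{\pm1/2}$ are scalar power series, \eqref{dual0} shows that this subspace is also spanned by the Taylor coefficients of $D$. The Taylor coefficients of a rational function have the same span as its values. It remains to apply Proposition \ref{gen} and Lemma \ref{genG}.
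\end{proof}

\subsection{Boundary Gaudin and dynamical Hamiltonians}
Put $c_{ij}=(\alpha_i+\alpha_j)/(\alpha_i-\alpha_j)$ and $F_{ij}=\sum_aF^{(a)}_{ij}$. For $i=1,\dots,n$, the boundary Gaudin Hamiltonians and the trigonometric dynamical Hamiltonians of $\g$ are
\begin{align*}
H_i&=\sum_az_ae^{(i)}_{aa}+\frac12\sum_{j\in I\setminus\{i\}}\sum_{a,b}\bigl(c_{ij}+\sgn(a-b)\bigr)e^{(i)}_{ab}e^{(j)}_{ba},\\
G_i&=\sum_az_aF^{(a)}_{ii}-\frac\ep2\sum_{j\in I\setminus\{i\}}\Bigl(\frac{c_{ij}}2(F_{ij}F_{ji}+F_{ji}F_{ij})+\sum_{a,b}\sgn(a-b)F^{(a)}_{ij}F^{(b)}_{ji}\Bigr).
\end{align*}
Define rational functions $d_j(t)$ with values in the Bethe algebra by
\[
d(u,t)=P^\ep\sum_m(\ep t)^m\tilde B_m(u)=u^k+d_1(t)u^{k-1}+d_2(t)u^{k-2}+\cdots .
\]

\begin{prop}\label{quad}
We have $H_i=\Res_{t=\alpha_i}\bigl(\frac12d_1^2-d_2\bigr)\,dt/t$, and $H_i-G_i$ is a scalar.
\end{prop}

For $\so_{2n}$, the second assertion is a duality of the kind studied in \cite{BK}.

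\begin{proof}
Let $j\ne i$. By \eqref{rel}, $e^{(i)}_{ab}e^{(j)}_{ba}=-\ep F^{(a)}_{ij}F^{(b)}_{ji}$ for $a\ne b$. Also, $e^{(i)}_{aa}e^{(j)}_{aa}=F^{(a)}_{ii}F^{(a)}_{jj}$ differs from $-\frac\ep2(F^{(a)}_{ij}F^{(a)}_{ji}+F^{(a)}_{ji}F^{(a)}_{ij})$ by a scalar. This proves the second assertion.

Put $l_a=\sum_jg_jF^{(a)}_{jj}-z_a$. Formula \eqref{W} with $r\le2$ gives
\[
\frac12d_1^2-d_2=\frac12\sum_al_a^2-\ep\sum_{a<b}\sum_{j,j'}g_j(1+g_{j'})F^{(a)}_{jj'}F^{(b)}_{j'j}.
\]
At $\alpha_i$, the forms $g_i\,dt/t$ and $g_i^2\,dt/t$ have residues $-1$ and $1$, and $g_j(\alpha_i)=-(c_{ij}+1)/2$. Since $\sum_jF^{(a)}_{jj}=0$, the first sum contributes the terms of $H_i$ that involve one site $a$. The second sum contributes the terms with $a\ne b$.
\end{proof}

\subsection{Eigenvalues and Fuchsian operators}\label{s43}
Let $*$ be the anti-automorphism of scalar differential operators given by $t^*=t^{-1}$, $\theta^*=\theta$. Let $v$ be a common eigenvector of $\BB^{XXX}$ in any $\BB^{XXX}$-module. By Theorem \ref{main1}, we can replace the coefficients of $S$ and $D$ by their eigenvalues on $v$. This gives scalar operators $S_v$ and $D_v$, related by \eqref{dual}.

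\begin{cor}\label{fuchs}
The operator $D_v$ is Fuchsian of order $k$, with singular points among $0$, $\infty$ and the $\alpha_i$, $i\in I$. Its exponents at $0$ are $z_1,\dots,z_k$, and $D_v^*=D_v$. It determines the eigenvalues of all transfer matrices on $v$.
\end{cor}

\begin{proof}
By Proposition \ref{cap}, the coefficient of $\theta^{k-j}$ in $D$ is a polynomial of degree at most $j$ in the $g_i$. So $D_v$ is Fuchsian. At $t=0$, formula \eqref{dual0} gives the indicial polynomial $\tilde B_0(\theta)=\prod_a(\theta-z_a)$. The last assertion follows from Theorem \ref{main1} and Lemma \ref{genG}.

For $A\in U(\g)$, the series $\sum_m(\ep t)^m\tr_{\FF_m}(CA)$ is obtained by applying $A$, as an invariant differential operator, to the function $\det(1-t\gamma)^{-\ep}$ at $\gamma=C$. On $SO_N$ and $Sp_N$ we have $\det(1-t^{-1}\gamma)=(-t)^{-N}\det(1-t\gamma)$. Hence $\varsigma=P^{-\ep}d$ satisfies $\varsigma(u,1/t)=(-t)^{\ep N}\varsigma(u,t)$. The operator $\tilde S$ is obtained from $\varsigma$ by the symmetric ordering $f(t)u^j\mapsto2^{-j}\sum_l\binom jl\theta^lf\theta^{j-l}$. Therefore $\tilde S_v^*=(-1)^Nt^{\ep N/2}\tilde S_vt^{\ep N/2}$. Since $P(1/t)=(-t)^{-N}P(t)$, formula \eqref{dual0} gives $D_v^*=D_v$.
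\end{proof}

For $\g=\so_N$, every fundamental $Y(\g)$-module that is not a spinor module occurs in a tensor product of two spinor modules \cite{CP}. So every finite-dimensional irreducible module is a subquotient of a tensor product of spinor modules. Since $z_1,\dots,z_k$ are arbitrary, Theorem \ref{main1} and Corollary \ref{fuchs} apply to all these modules.

\section{Duality for closed and open XXZ chains}\label{s5}

From now on, $\g=\so_N$, the number $q\in\C^*$ is not a root of unity, $p=q^{1/2}$, and $z_a\ne0$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, and $[m]_p$ for the same expression in $p$.

A \emph{spin} is a copy of $\C^2$ with basis $|0\rangle,|1\rangle$ and operators $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$, $\nu=\sigma^+\sigma^-$. Both chains act on the space
\[
(\C^2)^{\otimes kn}=\Sigma^{\otimes k}=\Lambda^{\otimes n},\qquad\Sigma=(\C^2)^{\otimes n},\quad\Lambda=(\C^2)^{\otimes k}.
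\]

\subsection{The closed chain}
Let $\epsilon_1,\dots,\epsilon_n$ be orthonormal weights, $\epsilon_{-i}=-\epsilon_i$ and $\epsilon_0=0$. For the Chevalley generators of $U_q(\g)$ and $U_q(\widehat\g)$, we use the coproduct
\[
\Delta(e)=e\otimes1+K\otimes e,\qquad\Delta(f)=f\otimes K^{-1}+1\otimes f .
\]
The universal $R$-matrix of $U_q(\g)$ is $\RR=q^{(\cdot,\cdot)}\Theta$. Here $q^{(\cdot,\cdot)}$ acts on vectors of weights $\lambda,\mu$ by $q^{(\lambda,\mu)}$, and $\Theta-1$ is a sum of tensor products of monomials of positive degree in the $f$'s and in the $e$'s. Both $\RR$ and $\RR_{21}^{-1}$ intertwine $\Delta$ with $\Delta^{op}$.

On $\Sigma$, put $\nu_{-i}=1-\nu_i$ and $\sigma^\pm_{-i}=\sigma_i^\mp$. The long simple roots are $\epsilon_i-\epsilon_j$ with $(i,j)=(r,r+1)$, $r<n$, and also $(i,j)=(n-1,-n)$ for even $N$. Their generators act on $\Sigma$ by
\begin{equation}\label{spin}
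e=\sigma_i^+\sigma_j^-,\qquad f=\sigma_i^-\sigma_j^+,\qquad K=q^{\nu_i-\nu_j}.
\end{equation}
For odd $N$, the generators of the short simple root act by $\sigma_n^+$, $\sigma_n^-$, $p^{2\nu_n-1}$. This is the spinor module, with weights $\sum_{i=1}^n(\nu_i-\frac12)\epsilon_i$.

The module $\Sigma$ and the irreducible module $W_m$ of highest weight $m\epsilon_1$ extend to $U_q(\widehat\g)$, see \cite{KNS}. For even $N$, we choose the extensions of the two summands of $\Sigma$ so that the diagram automorphism exchanges them. Evaluation parameters are introduced by rescaling $e_0$ and $f_0$. The next lemma is the usual Baxterization for a tensor product with two components.

\begin{lem}\label{bax}
For $m\ge1$, the $R$-matrix of $U_q(\widehat\g)$ on $W_m(w)\otimes\Sigma(z)$ is proportional to $\RR-c_m(z/w)\RR_{21}^{-1}$, where $c_m$ is a nonzero constant.
\end{lem}

\begin{proof}
We may take $z=1$. The diagram automorphism fixes $W_m(w)$, so it suffices to treat one irreducible summand $\Sigma'$ of $\Sigma$. The $U_q(\g)$-module $W_m\otimes\Sigma'$ has two non-isomorphic components. The diagonal parts of $\RR$ and $\RR_{21}^{-1}$ are not proportional. So the affine $R$-matrix has the form $a\RR+b\RR_{21}^{-1}$.

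Since $e_0$ commutes with $f_1,\dots,f_n$, we have $\RR(e_0\otimes1)=(e_0\otimes K_0)\RR$ and $\RR_{21}^{-1}(K_0\otimes e_0)=(1\otimes e_0)\RR_{21}^{-1}$. The intertwining relation for $e_0$ thus becomes $aX+bwY=0$, where
\[
X=\RR(K_0\otimes e_0)-(1\otimes e_0)\RR,\qquad Y=\RR_{21}^{-1}(e_0\otimes1)-(e_0\otimes K_0)\RR_{21}^{-1}.
\]
Let $v,v'$ be the highest vectors, of weights $\lambda,\mu$. These weights pair with the highest root to $m$ and $1$, so $e_0v\ne0$ and $e_0v'\ne0$. The vector $X(v\otimes v')$ contains $v\otimes e_0v'$ with coefficient $q^{(\lambda,\mu)}(q^{-2m}-1)$. The vector $Y(v\otimes v')$ contains $e_0v\otimes v'$ with coefficient $q^{-(\lambda,\mu)}(q-q^{-1})$. Hence $X,Y\ne0$. It follows that $X=c_mY$ with $c_m\ne0$, and $b=-ac_m/w$.
\end{proof}

Up to scalar factors and rescalings of $u$, the transfer matrices of the closed chain with auxiliary spaces $W_m$ are therefore
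\[
B^q_m(u)=\tr_{W_m}C\,\bigl((-q)^n\RR_{01}-uz_1\RR_{10}^{-1}\bigr)\cdots\bigl((-q)^n\RR_{0k}-uz_k\RR_{k0}^{-1}\bigr).
\]
Here $0$ labels $W_m$, and $1,\dots,k$ label the copies of $\Sigma$. These operators commute by the Yang--Baxter equation.

\subsection{The open chain}
A \emph{$q$-oscillator} is a space $\mathsf F$ with basis $|m\rangle$, $m\ge0$, and operators
\[
\ba^+|m\rangle=|m+1\rangle,\quad\ba^-|m\rangle=(1-q^{2m})|m-1\rangle,\quad\kk|m\rangle=q^m|m\rangle,\quad\mathbf m|m\rangle=m|m\rangle .
\]
Consider the matrices, with rows and columns labeled by $0,1$,
\begin{equation}\label{L}
\LL=\begin{pmatrix}(-q\kk)^\nu&\ba^-\sigma^+\\ \ba^+\sigma^-&\kk^{1-\nu}\end{pmatrix},\qquad
\mathcal G=\begin{pmatrix}-p\kk&\ba^-\\ \ba^+&\kk\end{pmatrix}.
\end{equation}
The entries of $\LL$ act on a $q$-oscillator and a spin. The entries of $\mathcal G$ act on a $p$-oscillator. We call the space $\C^2$ on which the matrices act \emph{horizontal}. Let $\bar\LL$ be obtained from $\LL$ by the flip $\nu\mapsto1-\nu$, $\sigma^\pm\mapsto\sigma^\mp$.

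\begin{lem}\label{commute}
If $\LL$ and $\bar\LL$ have the same horizontal space and the same spin, but different oscillators, then they commute.
\end{lem}

\begin{proof}
Both preserve the spans of $|00\rangle,|11\rangle$ and of $|01\rangle,|10\rangle$ in $\C^2\otimes\C^2$. On the first span $\LL=1$, and on the second one $\bar\LL=1$.
\end{proof}

Take $k$ horizontal spaces, $k$ spins and one oscillator. Define
\[
\mathsf R(t)=\tr_{\mathsf F}\bigl(t^{\mathbf m}\LL^{[1]}\cdots\LL^{[k]}\bigr)\in\End(\Lambda\otimes\Lambda),\qquad
\mathsf K(t)=\tr_{\mathsf F}\bigl(t^{\mathbf m}\mathcal G^{[1]}\cdots\mathcal G^{[k]}\bigr)\in\End(\Lambda),
\]
and define $\bar{\mathsf R}(t)$ in the same way from $\bar\LL$. For even $N$, put $\mathsf K=1$ instead. These operators are rational in $t$. They preserve the decomposition $\Lambda=\bigoplus_r\Lambda^r$ of each factor by the number of vectors $|1\rangle$.

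By \cite{BS,KP}, $\mathsf R(t)$ is the direct sum of the $R$-matrices of the exterior powers for $U_{-1/q}(\widehat{\sll}_k)$. Together with $\mathsf K$, it satisfies the reflection equation
\[
\mathsf R_{12}(x/y)\,\mathsf K_1(x)\,\bar{\mathsf R}_{12}(xy)\,\mathsf K_2(y)=\mathsf K_2(y)\,\bar{\mathsf R}_{12}(xy)\,\mathsf K_1(x)\,\mathsf R_{12}(x/y).
\]
For even $N$, this follows from Lemma \ref{commute}. For odd $N$, it is the trace solution of \cite{KP}, whose matrix $K^{\rm tr}$ is $\mathsf K$ followed by the flip of all factors, up to a scalar on each $\Lambda^r$. These facts identify the model, and the proofs below do not use them.

The double-row transfer matrices \cite{Sk} of the open chain with diagonal boundary matrix $Z=\bigotimes_a\diag(1,z_a)$ are
\[
A_r(t)=\tr_{\Lambda^r}Z_0\,\mathsf R_{01}(t/\alpha_1)\cdots\mathsf R_{0n}(t/\alpha_n)\,\mathsf K_0(t)\,\bar{\mathsf R}_{0n}(t\alpha_n)\cdots\bar{\mathsf R}_{01}(t\alpha_1).
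\]

\begin{thm}\label{main2}
For all nonzero $z_a$ and $\alpha_i$,
\begin{equation}\label{qdual}
\sum_{m\ge0}(q^{k/2}t)^m B^q_m(u)=(1-q^kt^2)\sum_{r=0}^k(-u)^rA_r(t).
\end{equation}
In particular, the $B^q_m(u)$ and the $A_r(t)$ generate the same commutative algebra. If $\alpha_i^2\notin q^\Z$ for $i=1,\dots,n$, then on each weight subspace this is the algebra generated by the transfer matrices of all finite-dimensional $U_q(\widehat\g)$-modules.
\end{thm}

The proof is given in Section \ref{s54}.

\subsection{Factorization of the orthogonal $R$-matrix}
Let $\FF^q=\bigotimes_{i\in I}\mathsf F_i$, where $\mathsf F_i$ is a $q$-oscillator for $i\ne0$ and $\mathsf F_0$ is a $p$-oscillator. A basis vector has degree $\sum m_i$ and weight $\sum m_i\epsilon_i$. For nonzero $i,j$ with $j\ne\pm i$, let $U_q(\sll_2)$ act on $\mathsf F_i\otimes\mathsf F_j$ by
\begin{equation}\label{long}
e|a,b\rangle=[b]\,|a+1,b-1\rangle,\qquad f|a,b\rangle=[a]\,|a-1,b+1\rangle,\qquad K=q^{a-b}.
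\end{equation}
The generators of a long simple root $\epsilon_i-\epsilon_j$ act on $\FF^q$ through the coproduct on $(\mathsf F_i\otimes\mathsf F_j)\otimes(\mathsf F_{-j}\otimes\mathsf F_{-i})$. For odd $N$, the generators of the short simple root act on $\mathsf F_n\otimes\mathsf F_0\otimes\mathsf F_{-n}$ by $K=q^{a-c}$ and
\begin{equation}\label{short}
\begin{aligned}
e|a,b,c\rangle&=[b]_p\,|a+1,b-1,c\rangle+p^{2a-b}[2c]_p\,|a,b+1,c-1\rangle,\\
f|a,b,c\rangle&=[b]_p\,|a,b-1,c+1\rangle+p^{2c-b}[2a]_p\,|a-1,b+1,c\rangle .
\end{aligned}
\end{equation}
By Lemma \ref{A1}, this makes $\FF^q$ a $U_q(\g)$-module. Its part of degree $m$ has the character of $S^mV$, so
\begin{equation}\label{dec}
\FF^q_m\cong W_m\oplus W_{m-2}\oplus\cdots .
\end{equation}

For $i\ne0$, let $\LL_i$ be the matrix $\LL$ formed from $\mathsf F_i$ and the operators $\nu_i,\sigma_i^\pm$ on $\Sigma$. Thus $\LL_{-i}$, $i>0$, is $\bar\LL$ on the $i$-th spin. Let $\LL_0=\mathcal G$. Consider the product, in the order of $I$,
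\[
\mathcal M=\LL_1\cdots\LL_n\,(\LL_0)\,\LL_{-n}\cdots\LL_{-1},
\]
where the middle factor is present only for odd $N$.

\begin{prop}\label{fact}
On $\FF^q_m\otimes\Sigma$ we have $\mathcal M_{00}=(-q)^np^m\,\RR$ and $\mathcal M_{11}=p^m\,\RR_{21}^{-1}$.
\end{prop}

\begin{proof}
We first show that the entries of $\mathcal M$ intertwine $\Delta$ with $\Delta^{op}$. Consider a long simple root $\epsilon_i-\epsilon_j$. The product $\mathcal M$ contains the block $\LL_i\LL_j$ and, to the right of it, the block $\LL_{-j}\LL_{-i}$. For $(i,j)=(n-1,-n)$, this holds after we exchange $\LL_n$ and $\LL_{-n}$ by Lemma \ref{commute}. The remaining factors involve other oscillators and other spins.

Label the $U_q(\sll_2)$-modules $\mathsf F_i\otimes\mathsf F_j$, $\mathsf F_{-j}\otimes\mathsf F_{-i}$ and $\Sigma$ by $1,2,3$. Formulas \eqref{spin} give the same action for $(i,j)$ and for $(-j,-i)$. So Lemma \ref{A2} applies to an entry $X_{13}$ of the first block and to an entry $X'_{23}$ of the second one. If subscripts of $\Delta$ show the order of factors in the iterated coproduct, then
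\[
X_{13}X'_{23}\,\Delta_{123}=X_{13}\,\Delta_{132}\,X'_{23}=\Delta_{312}\,X_{13}X'_{23}.
\]
This is the required relation. For the short simple root, it is Lemma \ref{A3}.

The entries $\mathcal M_{00}$ and $\mathcal M_{11}$ preserve the degree. Expand $\mathcal M_{00}$ as a sum of products of entries. On vectors of weights $\lambda,\mu$, the product of the diagonal entries acts by $(-q)^np^mq^{(\lambda,\mu)}$ for even $N$. For odd $N$, the entry $-p\kk$ of $\mathcal G$ contributes an additional constant $-p$. We absorb this constant by the following convention:
\begin{equation}\label{conv}
\text{for odd $N$, the symbol $(-q)^n$ here and in $B^q_m(u)$ stands for $-p(-q)^n$.}
\end{equation}
In $B^q_m(u)$, this only rescales $u$ and the overall factor. Every other term of $\mathcal M_{00}$ changes the weight in $\Sigma$ by a nonempty sum of vectors $\epsilon_i-\epsilon_j$, where $i$ precedes $j$ in $I$. It also preserves the irreducible summands of $\Sigma$, since for even $N$ it contains an even number of spin flips. So these terms vanish on $\FF^q_m\otimes v$ for each highest vector $v\in\Sigma$.

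Hence $\mathcal M_{00}$ and $(-q)^np^m\RR$ agree on the subspaces $\FF^q_m\otimes v$. These subspaces generate $\FF^q_m\otimes\Sigma$, and both operators are intertwiners, so the operators are equal. Similarly, the diagonal term of $\mathcal M_{11}$ is $p^mq^{-(\lambda,\mu)}$, and its other terms lower the weight in $\Sigma$. The same argument with lowest vectors gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{s54}
We keep the normalization \eqref{conv} of $B_m^q(u)$. For $a=1,\dots,k$ and $i\in I$, let $\LL^{[a]}_i$ be the copy of $\LL_i$ that acts on the $a$-th horizontal space, the $a$-th copy of $\Sigma$ and the oscillator $\mathsf F_i$. The operators $\LL^{[a]}_i$ and $\LL^{[b]}_j$ commute if $a\ne b$ and $i\ne j$. So the two ordered products
\[
\Pi=\prod_{a=1}^k\Bigl(\prod_{i\in I}\LL^{[a]}_i\Bigr)=\prod_{i\in I}\Bigl(\prod_{a=1}^k\LL^{[a]}_i\Bigr)
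\]
are equal. Consider the formal power series in $t$
\[
\mathcal Z=\tr\Bigl(\bigotimes_a\diag(1,-uz_a)\cdot\prod_{i\in I}(t/\alpha_i)^{\mathbf m_i}\cdot\Pi\Bigr),
\]
where the trace is over all oscillators and all horizontal spaces.

Use the second form of $\Pi$ and take the traces over the oscillators first. The $i$-th factor gives $\mathsf R$, $\mathsf K$ or $\bar{\mathsf R}$ at $t/\alpha_i$, according as $i>0$, $i=0$ or $i<0$. Hence $\mathcal Z=\sum_r(-u)^rA_r(t)$.

Now use the first form and take the traces over the horizontal spaces first. The $a$-th factor gives $\mathcal M_{00}-uz_a\mathcal M_{11}$ on the $a$-th copy of $\Sigma$. By Proposition \ref{fact} and \eqref{dec},
\[
\mathcal Z=\sum_{m\ge0}(p^kt)^m\bigl(B^q_m(u)+B^q_{m-2}(u)+\cdots\bigr).
\]
This proves \eqref{qdual}, and hence the equality of the two algebras.

For the last assertion, we repeat the proof of Proposition \ref{gen}. The transfer matrices are now power series in $u$, and they define a homomorphism from the Grothendieck ring \cite{FR}. On the subspace of weight $\mu\in(\frac12\Z)^n$, the constant term for a module $M$ is $\tr_M(Cq^\mu)$. So in the determinants of the linear systems, $\alpha_i$ is replaced by $\alpha_iq^{-\mu_i}$, and the factor $2$ at order $u^r$ is replaced by $p^r+p^{-r}$ or $q^r+q^{-r}$. Under our assumptions, these determinants are nonzero. \qed

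\appendix

\section{Identities for $q$-oscillators}\label{app}

We use the identities
\begin{equation}\label{qn}
[m+1]=q^{\pm1}[m]+q^{\mp m},\qquad1-q^{2m}=-(q-q^{-1})q^m[m],\qquad q^x[y]-q^y[x]=[y-x],
\end{equation}
and their analogs for $p$.

\begin{lem}\label{A1}
Formulas \eqref{long} and \eqref{short} define an action of $U_q(\g)$ on $\FF^q$.
\end{lem}

\begin{proof}
The relations involving the $K$'s are clear. On finite-dimensional weight modules, the Serre relations follow from the others \cite[Appendix B]{KMPY}. It remains to compute $[e_r,f_{r'}]$. For $r,r'<n$, the operators are those of a tensor product of two sums of symmetric powers for $U_q(\sll_n)$. For even $N$ and $r,r'\ne n-1$, the same is true with the indices $n$ and $-n$ exchanged.

Let $N$ be even. By this symmetry, it suffices to consider $[e_{n-1},f_n]$. Apply it to $|a,b,c,d\rangle\in\mathsf F_{n-1}\otimes\mathsf F_n\otimes\mathsf F_{-n}\otimes\mathsf F_{1-n}$. All terms cancel in pairs except the multiples of $|a,b-1,c+1,d\rangle$. Their total coefficient is
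\[
q^{-b}[b]\bigl(q^d[a]+q^{a+1}[d+1]-q^{d+1}[a+1]-q^a[d]\bigr)=0 .
\]

Let $N$ be odd. The generators with index $n$ and those with index $r<n-1$ act on different oscillators. Since $[2c]_p=[2]_p[c]$, each summand of $e_n$ commutes with each summand of $f_{n-1}$. The same holds for $f_n$ and $e_{n-1}$. In $[e_n,f_n]\,|a,b,c\rangle$, the off-diagonal terms cancel. By \eqref{qn}, the diagonal coefficient is $p^{-b}([b+1]_p-p^{-1}[b]_p)[2a-2c]_p=[2a-2c]_p$.
\end{proof}

A weight-preserving map between finite-dimensional $U_q(\sll_2)$-modules that commutes with $e$ also commutes with $f$, since it is a highest vector of weight zero in the space of linear maps. The operators below are homogeneous and preserve the total weight. So it is enough to check the relation
\begin{equation}\label{int}
X\,(e\otimes1+K\otimes e)=(1\otimes e+e\otimes K)\,X .
\end{equation}

\begin{lem}\label{A2}
For nonzero $i,j$ with $j\ne\pm i$, the entries of $\LL_i\LL_j$ intertwine $\Delta$ with $\Delta^{op}$ for the actions \eqref{long} and \eqref{spin}.
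\end{lem}

\begin{proof}
The diagonal entries are
\begin{align*}
X_{00}&=(-q\kk_i)^{\nu_i}(-q\kk_j)^{\nu_j}+\ba_i^-\ba_j^+\sigma_i^+\sigma_j^-,\\
X_{11}&=\kk_i^{1-\nu_i}\kk_j^{1-\nu_j}+\ba_i^+\ba_j^-\sigma_i^-\sigma_j^+ .
\end{align*}
Apply them to $|a,b\rangle\otimes|\nu_i\nu_j\rangle$. If $\nu_i=\nu_j$, the spins span a trivial module, and both operators act by functions of $a+b$. If $\nu_i\ne\nu_j$, they equal $-qR$ and $q^{a+b}R_{21}^{-1}$, where $R=q^{a\nu_i+b\nu_j}(1+(q-q^{-1})f\otimes e)$ is the $R$-matrix of $U_q(\gl_2)$.

The other two entries send $|a,b\rangle\otimes|\nu_i\nu_j\rangle$ to the following vectors, where $\{m\}=1-q^{2m}$:
\[
\begin{array}{c|l|l}
\nu_i\nu_j&X_{10}&X_{01}\\ \hline
00&0&\{b\}|a,b-1\rangle|01\rangle+q^b\{a\}|a-1,b\rangle|10\rangle\\
01&q^a|a,b+1\rangle|00\rangle&\{a\}|a-1,b\rangle|11\rangle\\
10&|a+1,b\rangle|00\rangle&-q^{a+1}\{b\}|a,b-1\rangle|11\rangle\\
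11&|a,b+1\rangle|10\rangle-q^{b+1}|a+1,b\rangle|01\rangle&0
\end{array}
\]
For $X_{10}$, the nontrivial components of \eqref{int} are $q[b]+q^{-b}=[b+1]$ in the row $01$ and $[b]=q[b+1]-q^{b+1}$ in the row $11$. For $X_{01}$, they are $q^a[a+1]=1+q^{a+1}[a]$ in the row $00$ and $\{a+1\}+(q-q^{-1})q^{2a+1}=\{a\}$ in the row $01$. All of them hold by \eqref{qn}.
\end{proof}

\begin{lem}\label{A3}
For odd $N$, the entries of $\LL_n\LL_0\LL_{-n}$ intertwine $\Delta$ with $\Delta^{op}$ for the generators of the short simple root.
\end{lem}

\begin{proof}
Omit the index of the spin. The diagonal entries are
\begin{align*}
X_{00}&=-q\bigl(-p\,\kk_0\kk_n^\nu\kk_{-n}^{1-\nu}+(\kk_n\ba_0^-\ba_{-n}^++\ba_n^-\ba_0^+\kk_{-n})\sigma^+\bigr),\\
X_{11}&=\kk_0\kk_n^{1-\nu}\kk_{-n}^\nu+(\ba_n^+\ba_0^-\kk_{-n}+\kk_n\ba_0^+\ba_{-n}^-)\sigma^- .
\end{align*}
On vectors $|a,b,c\rangle$ of degree $m$, they equal $qp^{m+1}R$ and $p^mR_{21}^{-1}$, where $R=p^{(a-c)(2\nu-1)}(1+(p-p^{-1})f\otimes e)$ is the $R$-matrix of $U_p(\sll_2)$. Next,
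\begin{align*}
X_{10}|a,b,c\rangle|1\rangle&=|a,b+1,c\rangle|1\rangle-p^{b+1}|a+1,b,c\rangle|0\rangle,\\
X_{10}|a,b,c\rangle|0\rangle&=p^b|a,b,c+1\rangle|1\rangle+(1-p^{2b})|a+1,b-1,c+1\rangle|0\rangle\\
&\qquad-p^{2a+2c+2}|a,b+1,c\rangle|0\rangle .
\end{align*}
Put $\delta=p-p^{-1}$. On $|a,b,c\rangle|1\rangle$, the only nontrivial component of \eqref{int} is $[b]_p=p[b+1]_p-p^{b+1}$. On $|a,b,c\rangle|0\rangle$, the nontrivial components are those along $|a+1,b-1,c+1\rangle|1\rangle$, $|a,b+1,c\rangle|1\rangle$ and $|a+1,b,c\rangle|0\rangle$. They read
\begin{gather*}
p^{b-1}[b]_p=p^{b+1}[b]_p+1-p^{2b},\qquad p[2c]_p+p^{-2c}=p[2c+2]_p-p^{2c+2},\\
p^{2c+4}[b]_p+\delta p[2c]_p[b+1]_p+p^{b+1-2c}=\delta p^2[b]_p[2c+2]_p+p^{2c+1}[b+1]_p ,
\end{gather*}
and follow from \eqref{qn}.

Finally, consider the anti-automorphism $\star$ given by $\ba_l^\pm\mapsto\ba_{-l}^\mp$, $\mathbf m_l\mapsto\mathbf m_{-l}$, $\sigma^\pm\mapsto\sigma^\pm$, $\nu\mapsto1-\nu$. It sends $X_{10}$ to $X_{01}$. On the oscillators, $e^\star=pK^{-1}e$ and $K^\star=K^{-1}$. Hence $\Delta(e)^\star=p\,\Delta(K)^{-1}\Delta^{op}(e)$ and $\Delta^{op}(e)^\star=p\,\Delta(K)^{-1}\Delta(e)$. So \eqref{int} for $X_{10}$ implies \eqref{int} for $X_{01}$.
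\end{proof}

\end{document}
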